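\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\begin{document}

\title{\large\bf On the parabolic maximum principle in mixed norms:\\
a direct proof on the contact set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of the main result of A.I.~Nazarov's paper \cite{N15},
which goes back to \cite{N87}. The result bounds the maximum of a function $u$ in terms of
$$
{\cal L}u:=\sigma(x,t)D_tu-a_{ij}(x,t)D_iD_ju+b_i(x,t)D_iu+c(x,t)u. \eqno(1.1)
$$
The operator may degenerate, and its coefficients may be unbounded. Both ${\cal L}u$ and $b$
are measured in weighted Lebesgue norms with an exponent $p$ in $x$ and an exponent $q$ in $t$,
where $\frac np+\frac1q\le1$.

The elliptic prototype is due to A.D.~Aleksandrov \cite{Al}. The parabolic $L_{n+1}$-estimate
was found by N.V.~Krylov \cite{Kr76} and extended to unbounded $b$ by A.I.~Nazarov and
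N.N.~Uraltseva \cite{NU}, K.~Tso \cite{Ts} and Krylov \cite{Kr86}. For uniformly parabolic
operators, the endpoint $p=n$, $q=\infty$ is also treated by L.~Escauriaza \cite{E} (with a
right-hand side independent of $t$) and by G.~Chen \cite[Appendix A]{Ch}.

The proof in \cite{N15} starts from four endpoint estimates, two of which rely on \cite{Kr86}
and on the solvability of the Monge--Amp\`ere equation. It then interpolates the adjoint
of ${\cal L}^{-1}$ and controls the drift by solutions of auxiliary boundary value problems.
Degenerate operators and limiting exponents are reached by a series of approximations.
Krylov \cite[Section 4]{Kr20}, \cite[Section 1.1]{Kr26} gives a probabilistic version. There
the interpolation is reduced to H\"older's inequality, but the $L_{n+1}$- and $L_n$-estimates
remain the starting point.

We use no endpoint estimate, solve no equation and never approximate the coefficients.
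The idea is as follows. Tso's proof rests on a lower bound for the integral of
$D_tu\cdot\det(-D^2u)$ over the contact set. We combine it with \emph{upper} bounds for
the two factors separately: for the integral of $D_tu$ over each line $x={\rm const}$, and for
the integral of $\det(-D^2u)$ over each plane $t={\rm const}$. H\"older's inequality then gives
all the mixed norms at once, and the same inequality absorbs the drift. The only
tools beyond basic real analysis are the area formula and the differentiability of convex
functions almost everywhere.

The contact set and the map $\Phi$ below are those of \cite{Ts}; compare the convex-monotone
hulls of \cite{NU}. Handling a critical drift by a weight in the space of gradients is
Aleksandrov's idea, see \cite[Section 9.1]{GT}. The two upper bounds are elementary, and the
second one is standard in the elliptic theory. It is their use for mixed norms that we have
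not met elsewhere. The last step, needed only for the exact form of the constant, is a
pointwise form of the factorization used in \cite{N15} and \cite{Kr20}.

Section 2 deals with the contact set of a smooth function, and Section 3 with the approximation
of Sobolev functions. The operator first enters in Section 4, where we prove Theorem 4.1. That
theorem contains Theorems 3.1, 4.1 and 5.1 of \cite{N15}, so ``composite'' drifts are included.
\medskip

We keep most of the notation of \cite{N15}. Points of $\mathbb R^{n+1}$ are written $z=(x,t)$.
We write $Du$ and $D^2u$ for the gradient and the Hessian in $x$, and sum over the repeated
indices $i,j$. The ball $\{|x|<R\}\subset\mathbb R^n$ is denoted by $B_R$, the volume of
$B_1$ by $|B_1|$, and the indicator of a set $E$ by $\chi_E$.

Throughout, $Q\subset B_R\times\,]0,T[$ is a domain and $Q_u=\{z\in Q\,\big|\,u(z)>0\}$.
A point $(x^0,t^0)\in\partial Q$ belongs to the parabolic boundary $\partial'Q$ if some
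continuous curve $(x(t),t)$ starts at this point and lies in $Q$ for all $t>t^0$ close to $t^0$.

For $1\le p,q\le\infty$ we put
$$
\|\varphi\|_{p,q}=\big\|\,\|\varphi\|_{L_q(dt)}\big\|_{L_p(dx)}\quad\mbox{if }p\le q;\qquad
\|\varphi\|_{p,q}=\big\|\,\|\varphi\|_{L_p(dx)}\big\|_{L_q(dt)}\quad\mbox{if }p\ge q.
$$
Thus the outer exponent is always the smaller one. The norm $\|\varphi\|_{p,q,(E)}$ is that of
$\varphi|_E$ extended by zero. A pair $(p,q)$ is \emph{admissible} if $\frac np+\frac1q\le1$.

The class ${\cal W}(Q)$ consists of functions $u\in{\cal C}(\overline Q)$ with Sobolev
derivatives $D_tu$, $Du$, $D^2u\in L_{1,loc}(Q)$ and the following property. On each compact
subset of $Q$, the function $|D_tu|+|D^2u|$ is majorized by a finite sum of functions, each of
which has finite norm $\|\cdot\|_{p,q}$ for some admissible pair. This is a linear space. It
contains $W^{2,1}_{p,q,loc}(Q)\cap{\cal C}(\overline Q)$ for every admissible $(p,q)$.

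The coefficients in (1.1) are measurable and finite, and the matrix $a=(a_{ij})$ is symmetric.
With ${\bf Sp}$ denoting the trace, we assume that
$$
\sigma\ge0,\qquad a\ge0,\qquad c\ge0,\qquad \sigma+{\bf Sp}(a)+c>0\qquad\mbox{a.e. in }Q.
\eqno(1.2)
$$
To an admissible pair we attach the weight
$$
w_{p,q}=\sigma^{\frac1q}(\det a)^{\frac1p}\,c^{1-\frac np-\frac1q}.
$$
We agree that $0^0=1$, $\frac00=0$, and $\frac s0=\infty$ for $s>0$.

The area formula is used in the following form, see \cite[Section 3.3]{EG}. If a map $\Psi$
into $\mathbb R^d$ is smooth near a compact set $E\subset\mathbb R^d$ and $g\ge0$ is a Borel
function, then
$$
\int\limits_E g(\Psi)\,|\det\Psi'|=
\int\limits_{\mathbb R^d}g(y)\cdot\#\big(E\cap\Psi^{-1}(y)\big)\,dy.
$$

\section{Smooth functions. Basic estimates}

Fix two parameters $\rho\ge2R$ and $\lambda\ge1$, and set
$$
A=\{\xi\in\mathbb R^n\,\big|\,e^{-\lambda}\le\rho|\xi|\le1\},\qquad
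g(\xi)=\frac{\chi_A(\xi)}{n|B_1|\,\lambda\,|\xi|^n},\qquad \Pi=A\times[2,3].
$$
Then $\int g\,d\xi=1$. We identify $(\xi,\eta)\in\Pi$ with the affine function
$\ell(x)=\xi\cdot x+\eta$. All these functions satisfy $\frac32\le\ell\le\frac72$ in $B_R$.

In this section $K\subset B_R\times\mathbb R$ is compact, $v$ is smooth near $K$, and the
following two conditions hold:
\begin{itemize}
\item[(K1)] $\max\limits_K v>\frac72$;
\item[(K2)] if $(x,t)\in K$ and $v(x,t)\ge\frac32$, then $K$ contains all points $(y,s)$ with
$s\le t$ that are sufficiently close to $(x,t)$.
\end{itemize}

The map $\Phi=(Dv,\,v-x\cdot Dv)$ sends $(x,t)$ to the affine function tangent to $v(\cdot,t)$
at $x$. The \emph{contact set} $\Gamma$ consists of the points $(x,t)\in K$ for which
$\ell=\Phi(x,t)$ belongs to $\Pi$ and
$$
v(y,s)\le\ell(y)\qquad\mbox{for all }(y,s)\in K\mbox{ with }s<t. \eqno(2.1)
$$
This set is compact. Inequality (2.1) also holds for $s=t$: this is trivial if
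$v(y,t)<\frac32$, and otherwise it follows from (K2) by continuity. Using (K2) at the point
$(x,t)$ itself, we see that
$$
\tfrac32\le v\le\tfrac72,\qquad D_tv\ge0,\qquad D^2v\le0\qquad\mbox{on }\Gamma. \eqno(2.2)
$$
We introduce two non-negative functions, supported in $\Gamma$:
$$
\tau=D_tv\cdot\chi_\Gamma,\qquad J=g(Dv)\det(-D^2v)\cdot\chi_\Gamma.
$$

{\bf Lemma 2.1}. {\it We have}
$$
\iint\tau J\,dxdt\ge1;\qquad \int\tau\,dt\le2\quad\mbox{\it for all }x;\qquad
\int J\,dx\le1\quad\mbox{\it for all }t. \eqno(2.3)
$$
\begin{proof}
{\bf 1}. Let $\ell\in\Pi$. By (K1), the compact set $\{z\in K\,\big|\,v\ge\ell\}$ is not empty.
Take its point $(x,t)$ with the least $t$. Then (2.1) holds. By (K2) and continuity,
$v(\cdot,t)\le\ell$ near $x$, with equality at $x$. Hence $\Phi(x,t)=\ell$ and
$(x,t)\in\Gamma$. Thus $\Phi(\Gamma)=\Pi$.

Add to the last row of the Jacobi matrix of $\Phi$ its first $n$ rows multiplied by
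$x_1,\dots,x_n$. That row becomes $(0,\dots,0,D_tv)$, so $\det\Phi'=D_tv\cdot\det D^2v$.
The area formula gives $\iint\tau J\ge\int_\Pi g(\xi)\,d\xi d\eta=1$.\medskip

{\bf 2}. Fix $x$. By (2.1), the function $v(x,\cdot)$ is non-decreasing on the set
$\{t\,\big|\,(x,t)\in\Gamma\}$. So at most countably many values are taken there more than
once. All its values on this set lie in $[\frac32,\frac72]$, and the area formula with $d=1$
gives the second inequality.\medskip

{\bf 3}. Fix $t$ such that the corresponding section of $\Gamma$ is not empty. Consider the
convex function
$$
\psi(\xi)=\max\{v(y,t)-\xi\cdot y\,\big|\,(y,t)\in K\}.
$$
If $(x,t)\in\Gamma$ and $Dv(x,t)=\xi$, then this maximum is attained at $y=x$, and so $-x$ is a
subgradient of $\psi$ at $\xi$. Since $\psi$ is differentiable almost everywhere, for almost
every $\xi$ there is at most one such $x$. The area formula for $Dv(\cdot,t)$ gives
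$\int J\,dx\le\int g\,d\xi=1$.
\end{proof}

Let $\mu$ be the probability measure proportional to $\tau J\,dxdt$. By the first inequality
in (2.3), its density does not exceed $\tau J$. We put
$$
Y_{p,q}=\tau^{\frac1q}J^{\frac1p}.
$$
This function is positive $\mu$-almost everywhere.\medskip

{\bf Lemma 2.2}. {\it For all $1\le p,q\le\infty$ and all measurable $\varphi\ge0$,}
$$
\int\frac{\varphi}{Y_{p,q}}\,d\mu\le2\,\|\varphi\|_{p,q,(K)}. \eqno(2.4)
$$
\begin{proof}
The case $p=q=\infty$ is trivial. Let $p\le q$ and $p<\infty$. We use Jensen's inequality,
then H\"older's inequality in $t$, and then the second bound in (2.3):
$$
\Big(\int\frac{\varphi}{Y_{p,q}}\,d\mu\Big)^p\le\int\frac{\varphi^p}{\tau^{\frac pq}J}\,d\mu
\le\iint\limits_\Gamma\varphi^p\,\tau^{1-\frac pq}\,dtdx\le2\,\|\varphi\|_{p,q,(K)}^p.
$$
If $q<p$, we use H\"older's inequality in $x$ and the third bound in (2.3) instead:
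$$
\Big(\int\frac{\varphi}{Y_{p,q}}\,d\mu\Big)^q\le\int\frac{\varphi^q}{\tau J^{\frac qp}}\,d\mu
\le\iint\limits_\Gamma\varphi^q\,J^{1-\frac qp}\,dxdt\le\|\varphi\|_{p,q,(K)}^q.
$$
In both cases (2.4) follows.
\end{proof}

\section{Sobolev functions. Approximation}

Mollifications need not converge in a mixed norm with an infinite exponent. We need only their
convergence almost everywhere, because Lemma 2.2 prevents the measures $\mu$ from concentrating.
The objects of Section 2 constructed for a function $v_\nu$ carry the index $\nu$.\medskip

{\bf Lemma 3.1}. {\it Let $u\in{\cal W}(Q)$, $u\big|_{\partial'Q}\le0$ and
$\max_{\overline Q}u=4$. Then there are a compact set $K\subset Q_u$ and functions $v_\nu$,
smooth near $K$ and satisfying {\rm(K1)}, {\rm(K2)}, with the following properties:
\begin{itemize}
\item[\rm(a)] $(v_\nu,D_tv_\nu,Dv_\nu,D^2v_\nu)\to(u,D_tu,Du,D^2u)$ a.e. in $K$ as
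$\nu\to\infty$;
\item[\rm(b)] if $E_\nu\subset\Gamma_\nu$ are measurable and $\tau_\nu J_\nu\chi_{E_\nu}\to0$
a.e., then $\mu_\nu(E_\nu)\to0$.
\end{itemize}}
\begin{proof}
{\bf 1}. The compact set $K_0=\{z\in\overline Q\,\big|\,u(z)\ge1\}$ lies at a positive distance
$d$ from $\partial'Q$. We claim that
$$
z\in K_0,\quad |z'-z|<d,\quad t'<t\qquad\Longrightarrow\qquad z'\in Q. \eqno(3.1)
$$
Indeed, choose $z''\in Q$ with $|z''-z|<d$ and $t''>t'$. If $z'\notin Q$, the segment from
$z''$ to $z'$ first leaves $Q$ at a point of $\partial'Q$. The distance from this point to $z$
is less than $d$, which is impossible.\medskip

{\bf 2}. Let $K=\{(x,t)\,\big|\,(x,t+\delta)\in K_0\}$, where $0<\delta<d$. By (3.1),
$K\subset Q$. We take $\delta$ so small that $|u(x,t)-u(x,t+\delta)|<\frac14$ on $K$. In
particular, $K\subset Q_u$.

Fix a compact neighborhood $K'\subset Q$ of $K$. Let $v_\nu=u*\zeta_\nu$ be standard
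mollifications, with non-negative kernels whose radii tend to zero. Then (a) holds. We may
assume that all the radii are less than ${\rm dist}(K,\partial K')$ and that
$|v_\nu-u|<\frac14$ on $K$. Hence
$$
|v_\nu(x,t)-u(x,t+\delta)|<\tfrac12\qquad\mbox{on }K,
$$
which gives (K1). If $v_\nu(x,t)\ge\frac32$ at a point of $K$, then $u(x,t+\delta)>1$. By (3.1)
and continuity, $K_0$ contains all points $(y,s)$ close to $(x,t+\delta)$ with $s\le t+\delta$.
This is (K2).\medskip

{\bf 3}. On $K'$ we have $|D_tu|+|D^2u|\le U_1+\dots+U_r$, where $U_k\ge0$ and
$\|U_k\|_{p_k,q_k}<\infty$ for some admissible pairs. For $\beta\ge1$ put $W_k=(U_k-\beta)_+$.
Then
$$
\|W_k\|_{p_k,q_k}\to0\qquad\mbox{as }\beta\to\infty. \eqno(3.2)
$$
This is clear if $p_k=q_k=\infty$. Otherwise the outer exponent is finite. The inner norm of
$W_k$ tends to zero wherever the inner norm of $U_k$ is finite, and (3.2) follows by dominated
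convergence.

Put $V_\nu=|D_tv_\nu|+|D^2v_\nu|$. Then $V_\nu\le r\beta+\sum_kW_k*\zeta_\nu$ on $K$. Also
$\tau_\nu\le V_\nu$ and $J_\nu\le(NV_\nu)^n$, where $N\ge1$ depends only on $n$, $\rho$ and
$\lambda$. On the set $\{V_\nu>2r\beta\}$ we have $V_\nu\ge1$, so by admissibility
$$
(Y_{p_k,q_k})_\nu\le NV_\nu,\qquad\mbox{and}\qquad
1\le\frac2{V_\nu}\sum_kW_k*\zeta_\nu\le2N\sum_k\frac{W_k*\zeta_\nu}{(Y_{p_k,q_k})_\nu}
\quad\mu_\nu\mbox{-a.e.}
$$
By Minkowski's inequality, mollification does not increase mixed norms. So Lemma 2.2 yields
$$
\mu_\nu\{V_\nu>2r\beta\}\le4N\sum_k\|W_k\|_{p_k,q_k}\qquad\mbox{for all }\nu.
$$
On the rest of $K$ the functions $\tau_\nu J_\nu$ are bounded uniformly in $\nu$. Under the
assumption of (b), dominated convergence gives
$\mu_\nu(E_\nu\cap\{V_\nu\le2r\beta\})\to0$. Letting first $\nu\to\infty$ and then
$\beta\to\infty$, we obtain (b) from (3.2).
\end{proof}

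\section{General operators. Final estimates}

From now on $(p_k,q_k)$, $k=0,1,\dots,m$, are arbitrary admissible pairs. We abbreviate
$w_k=w_{p_k,q_k}$ and write
$$
b=\sum_{k=1}^mb^{(k)},\qquad h_k=\frac{|b^{(k)}|}{w_k}. \eqno(4.1)
$$

{\bf Key Lemma}. {\it Assume {\rm(1.2)}. Let $u\in{\cal W}(Q)$, $u\big|_{\partial'Q}\le0$, and
let ${\cal L}u\le Fw_0$ a.e. in $Q_u$, where $F\ge0$ has finite norm
$\|F\|_{p_0,q_0,(Q_u)}$. Suppose that $\rho\ge2R$ and $\lambda\ge1$ satisfy
$$
\sum_{k=1}^m\rho^{\frac n{p_k}-1}\lambda^{-\frac1{p_k}}\,\|h_k\|_{p_k,q_k,(Q_u)}\le\frac18.
\eqno(4.2)
$$
Then}
$$
u\le32\,(\rho e^\lambda)^{\frac n{p_0}}\,\|F\|_{p_0,q_0,(Q_u)}. \eqno(4.3)
$$
\begin{proof}
We may assume that $\max u>0$. Multiplying $u$ and $F$ by a constant, we arrange that
$\max u=4$. Take $K$ and $v_\nu$ from Lemma 3.1, and put
$$
S[v]=\sigma D_tv-a_{ij}D_iD_jv+cv,\qquad P[v]=Fw_0+|Dv|\sum_{k=1}^mh_kw_k.
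$$
The functions $F$ and $h_k$ are finite a.e. in $K$. Hence $|b|\le\sum_kh_kw_k$ and
$S[u]\le P[u]$ a.e. in $K$. Note also that, by (1.2),
$$
D_tv>0,\quad D^2v<0,\quad v>0\qquad\Longrightarrow\qquad S[v]>0. \eqno(4.4)
$$

{\bf 1}. Let $E_\nu=\{z\in\Gamma_\nu\,\big|\,S[v_\nu]>2P[v_\nu]\}$. We claim that
$\mu_\nu(E_\nu)\to0$.

Consider a point of $K$ at which (1.2), the convergence in Lemma 3.1(a) and the inequalities
$S[u]\le P[u]<\infty$ hold. Suppose that $\tau_\nu J_\nu\chi_{E_\nu}\ge\varepsilon>0$ at this
point along a subsequence. Since $g$ is bounded, passing to the limit in (2.2) and in this
inequality gives $D_tu>0$, $D^2u<0$ and $u>0$. So $S[u]>0$ by (4.4). But we also get
$S[u]\ge2P[u]\ge2S[u]$, a contradiction. Thus $\tau_\nu J_\nu\chi_{E_\nu}\to0$ a.e., and the
claim follows from Lemma 3.1(b).\medskip

{\bf 2}. We now work on $\Gamma_\nu$ and omit the index $\nu$. By (2.2), each of the three terms
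$\sigma D_tv$, $-a_{ij}D_iD_jv$, $cv$ lies between $0$ and $S[v]$. The arithmetic-geometric
mean inequality gives
$$
(-a_{ij}D_iD_jv)^n\ge n^n\det a\cdot\det(-D^2v)\ge\det a\cdot\lambda|Dv|^nJ.
$$
Here we used that $n^n|B_1|\ge1$, since $B_1$ contains a cube with side $\frac1n$. As $v\ge1$,
for every admissible pair we obtain
$$
S[v]\ge(\sigma\tau)^{\frac1q}\,(-a_{ij}D_iD_jv)^{\frac np}\,(cv)^{1-\frac np-\frac1q}
\ge w_{p,q}\,\lambda^{\frac1p}\,|Dv|^{\frac np}\,Y_{p,q}. \eqno(4.5)
$$
By (4.4), $S[v]>0$ $\mu$-almost everywhere. We apply (4.5) to each term of $P[v]$, with its own
pair $(p_k,q_k)$. Since $Dv\in A$, $p_k\ge n$ and $\lambda\ge1$, we get
$$
\frac{P[v]}{S[v]}\le(\rho e^\lambda)^{\frac n{p_0}}\frac F{Y_{p_0,q_0}}
+\sum_{k=1}^m\rho^{\frac n{p_k}-1}\lambda^{-\frac1{p_k}}\frac{h_k}{Y_{p_k,q_k}}
\qquad\mu\mbox{-a.e.}
$$

{\bf 3}. Outside $E_\nu$ the left-hand side is at least $\frac12$. Integrating against
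$\mu_\nu$ and using Lemma 2.2 and (4.2), we find
$$
\tfrac12\big(1-\mu_\nu(E_\nu)\big)\le
2(\rho e^\lambda)^{\frac n{p_0}}\|F\|_{p_0,q_0,(Q_u)}+\tfrac14.
$$
As $\nu\to\infty$, this becomes $4\le32(\rho e^\lambda)^{\frac n{p_0}}\|F\|_{p_0,q_0,(Q_u)}$,
which is (4.3).
\end{proof}

The estimate in \cite{N15} has a constant of the form $M^{\frac n{p_0}}$ with $M$ independent of
$p_0$ and $q_0$; in particular, the constant equals $1$ for $p_0=\infty$. It remains to bring
the factor $32$ under this power.\medskip

{\bf Theorem 4.1}. {\it Assume {\rm(1.2)} and {\rm(4.1)}. Let $u\in{\cal W}(Q)$,
$u\big|_{\partial'Q}\le0$, and
$$
H:=\sum_{k=1}^m\|h_k\|_{p_k,q_k,(Q_u)}<\infty.
$$
Then
$$
u\le M^{\frac n{p_0}}\cdot\bigg\|\frac{({\cal L}u)_+}
{\sigma^{\frac1{q_0}}(\det a)^{\frac1{p_0}}\,c^{1-\frac n{p_0}-\frac1{q_0}}}
\bigg\|_{p_0,q_0,(Q_u)}, \eqno(4.6)
$$
where $M$ depends only on $n$, $R$ and $H$. More precisely, {\rm(4.6)} holds with
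$M=2^{10}\rho e^\lambda$ for any $\rho\ge2R$, $\lambda\ge1$ satisfying {\rm(4.2)}. One such
choice is $\lambda=1+(8H)^n$, $\rho=2R+\lambda$.}

\begin{proof}
{\bf 1}. The indicated choice satisfies (4.2), because for $p\ge n$
$$
\rho^{\frac np-1}\lambda^{-\frac1p}\le\lambda^{\frac{n-1}p-1}\le\lambda^{-\frac1n}.
$$
Now fix any $\rho$, $\lambda$ as in the statement. Write $(p,q)=(p_0,q_0)$, and let
$F=({\cal L}u)_+/w_0$ in $Q_u$ and $F=0$ elsewhere. If $\|F\|_{p,q}=\infty$, there is nothing to
prove. If $\|F\|_{p,q}=0$, the Key Lemma suffices. So we may assume that
$\|F\|_{p,q}=1$.\medskip

{\bf 2}. Introduce three non-negative numbers with sum $1$:
$$
\kappa=\tfrac np+\min\{\tfrac1p,\tfrac1q\},\qquad\alpha=\big(\tfrac1q-\tfrac1p\big)_+,\qquad
\theta=1-\tfrac np-\tfrac1q.
$$
Put $\phi(t)=\|F(\cdot,t)\|_{L_p(dx)}^q$ if $q<p$, and $\phi=0$ otherwise. Then
$\int\phi\,dt\le1$. Define a function $G$ and an admissible pair $(p_*,q_*)$ by
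$$
\begin{array}{lll}
G=F^{\frac1\kappa}, & (p_*,q_*)=(\kappa p,\kappa q) & \mbox{if }p\le q,\ p<\infty;\\[3pt]
G=(F/\phi^{\alpha})^{\frac1\kappa},\quad & p_*=q_*=n+1 & \mbox{if }q<p<\infty;\\[3pt]
G=0, & p_*=q_*=n+1\quad & \mbox{if }p=\infty.
\end{array}
$$
In the second case $\int G^{n+1}dx=\phi^{\frac pq-\alpha p}=\phi$ for almost every $t$ with
$\phi(t)>0$. In the third case $\kappa=0$. In all three cases, with $w_*=w_{p_*,q_*}$,
$$
\|G\|_{p_*,q_*}\le1,\qquad \frac\kappa{p_*}=\frac1p,\qquad
Fw_0\le(Gw_*)^\kappa(\sigma\phi)^\alpha c^\theta\quad\mbox{a.e.}
$$

{\bf 3}. Let $C=32(\rho e^\lambda)^{\frac n{p_*}}$. By the weighted arithmetic-geometric mean
inequality,
$$
{\cal L}u\le Fw_0\le C^\kappa\big(\kappa\,C^{-1}Gw_*+\alpha\sigma\phi+\theta c\big)
\qquad\mbox{a.e. in }Q_u.
$$
Consider the function
$$
\widetilde u=u-C^\kappa\Big(\alpha\int_0^t\phi(s)\,ds+\theta\Big).
$$
It belongs to ${\cal W}(Q)$, since $\phi$ has finite norm $\|\cdot\|_{\infty,1}$. Moreover,
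$\widetilde u\le u$, and ${\cal L}\widetilde u\le\kappa\,C^{\kappa-1}Gw_*$ a.e. in
$Q_{\widetilde u}\subset Q_u$. The Key Lemma, with $(p_*,q_*)$ in place of $(p_0,q_0)$, gives
$\widetilde u\le\kappa\,C^\kappa$. Since $\kappa\le\frac{2n}p$, we conclude that
$$
u\le(\kappa+\alpha+\theta)\,C^\kappa=32^\kappa(\rho e^\lambda)^{\frac np}
\le(2^{10}\rho e^\lambda)^{\frac np}.
$$
This is (4.6).
\end{proof}

{\bf Remark 4.1}. Theorem 4.1 of \cite{N15} is the case $m=1$,
$u\in W^{2,1}_{p_0,q_0}(Q)\cap{\cal C}(\overline Q)$, and Theorem 5.1 there is the case of
arbitrary $m$. That paper imposes one of seven non-degeneracy conditions, depending on
$(p_0,q_0)$. Each of them implies the last inequality in (1.2), which is all we use. Also, the
Sobolev exponents of $u$ need not be related to $(p_0,q_0)$, and $M$ can be taken independent
of all the exponents.\medskip

{\bf Remark 4.2}. Other choices of the parameters recover the growth of $M$ found in
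\cite{N15}. Let $m=1$. If $p_1>n$, take $\lambda=1$ and $\rho=2R+(8H)^{1/(1-n/p_1)}$; then $M$
grows as a power of $H$. If $p_1=n$, take $\rho=2R$ and $\lambda=1+(8H)^n$; then
$M=2^{11}R\exp\big(1+(8H)^n\big)$.

\end{document}
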